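\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Sf}{\mathfrak S_4}
\newcommand{\Gs}{\Gamma[\sqrt{-3}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Picard modular forms and symmetric polynomials]
{Picard modular forms, covariants\\ and symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cl\'ery and van der Geer proved that every vector-valued Picard modular
form for discriminant $-3$ is a covariant of two forms of weights
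$(4,-2)$ and $(1,1)$. We give closed formulas for these two forms in
terms of the scalar-valued generators and reduce the theorem to a degree
estimate for symmetric polynomials in four variables. The structure
theorem for forms of weight $(4,k)$ then follows by division with
remainder.
\end{abstract}

\maketitle

\section{Introduction}
When an arithmetic quotient parametrizes curves, its modular forms can
often be expressed through the invariant theory of the equations of
these curves. For scalar-valued Siegel modular forms this goes back to
Igusa \cite{Igusa}, and Cl\'ery, Faber and van der Geer
\cite{CFG1,CFG3} carried it over to vector-valued forms of degree $2$
and $3$.

In \cite{CG} Cl\'ery and van der Geer dealt with the Picard modular
surface of discriminant $-3$, which parametrizes the curves
$y^3f_1=f_4$, with $f_i$ a binary form of degree~$i$. Their main
theorem says that $f_4$ and $f_1$ define a meromorphic modular form
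$\chi_{4,-2}$ and a holomorphic Eisenstein series $\chi_{1,1}$, that
substituting this pair in a covariant gives a meromorphic modular form
of explicit weight and character, and that every holomorphic modular
form arises in this way
\cite[Lemma 10.1, Cor.~10.2, Thm.~10.4, Cor.~10.5]{CG}.
Their proof passes through a stack quotient, its compactification by
admissible covers, and Teichm\"uller modular forms on it. The two basic
forms are identified by expanding in quasi-modular forms along a
modular curve and using dimension results from \cite{CG13,BG}.

Here we give a shorter proof. It starts from the description by Feustel
and Holzapfel of the ring of \emph{scalar-valued} forms, which is also
used in \cite{CG}. That ring is generated by forms $x_1,\dots,x_4$ of
weight $3$ and a cube root $\zeta$ of the product of their differences.
With $P(t)=\prod(t-x_i)$ we put
$$
\omega_0=\sum_i\frac{dx_i}{P'(x_i)},\qquad
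\omega_1=\sum_i\frac{x_i\,dx_i}{P'(x_i)} .
$$
The two basic forms turn out to be
$$
\chi_{1,1}=\zeta\,\omega_0,\qquad
\chi_{4,-2}=\zeta\prod_i(\omega_1-x_i\omega_0).
$$
Written in the frame $\omega_0,\omega_1$, a modular form becomes a
symmetric polynomial in four variables. Holomorphicity bounds the degree
of this polynomial in each variable, and the fundamental theorem on
symmetric polynomials then produces the covariant. No moduli spaces,
series expansions or dimension formulas are needed for this. Curves
enter only afterwards, when we use Picard's description of the period
map and one residue to check that our pair is the equation of the
universal curve.

As an application we reprove the structure theorem
\cite[Thm.~17.1]{CG} for forms of weight $(4,k)$, which was obtained
there from equivariant dimension formulas and calculations with
covariants and their expansions. The Fourier--Jacobi expansions
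themselves, which \cite{CG} also provides, are not rederived here.

Several ingredients have antecedents. Rankin--Cohen brackets of the
$x_i$ were used in \cite{CG13} to determine modules of forms of weight
$(j,k)$ for small $j$. The $\zeta^3\omega_m$ are combinations of such
brackets, and we claim nothing new for $j=1$. Expanding a form in a
frame of brackets with known determinant is the method of Freitag and
Salvati Manni \cite{FS} on the $3$-ball; for such determinants see also
\cite{WW}. The $\omega_m$ are logarithmic forms in the sense of Saito
\cite{Saito}. A splitting of the universal binary form into linear
factors occurs, by way of theta gradients, in \cite[\S12]{CG}, and
together with an algebraic criterion for holomorphicity in the Siegel
case in \cite{CG26}. Our passage from polynomials to covariants is the
classical method of associated forms of Hermite; see \cite{GY} for the
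classical theory.

\tableofcontents

\section{Picard modular forms}\label{sec:pmf}
We use the conventions of \cite{CG13,CG}. Let $\rho$ be a primitive
third root of unity and $\Gamma\subset{\rm GL}(3,\ZZ[\rho])$ the group
of isometries of $z_1\bar z_2+\bar z_1z_2+z_3\bar z_3$. We write
$\Gamma_1$ for the kernel of the determinant, $\Gs$ for the kernel of
reduction modulo $\sqrt{-3}$, and $\Gamma_1[\sqrt{-3}]$ for their
intersection. With $u=z_3/z_2$ and $v=z_1/z_2$ these groups act on the
ball
$$
\BB=\{(u,v)\in\CC^2: v+\bar v+u\bar u<0\}.
$$
There are two factors of automorphy. The first is
$j_1=g_{21}v+g_{22}+g_{23}u$. The second, $j_2$, is such that
$(j_1j_2)^{-1}$ is the transposed Jacobian matrix of $g$, see
\cite[\S2]{CG13}. A modular form of weight $(j,k)$ and character $\chi$
has the factor of automorphy $\chi\, j_1^k\,{\rm Sym}^j(j_2)$. It is
therefore the same as a holomorphic symmetric differential
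$F=\sum_m F_m\,du^{j-m}dv^m$ on $\BB$ with
\begin{equation}\label{eq:mod}
g^*F=\chi(g)\,j_1^{\,k-j}\,F
\end{equation}
for all $g$ in the group considered. We denote the spaces of such forms
by $M_{j,k}(\Gamma,\chi)$, and so on, and omit $j$ if $j=0$ and $\chi$
if $\chi=1$. We also have
\begin{equation}\label{eq:vol}
g^*(du\wedge dv)=\det(g)\,j_1^{-3}\,du\wedge dv .
\end{equation}

An element $g\in\Gamma$ induces a permutation $\sigma(g)$ of the four
cusps of $\Gamma_1[\sqrt{-3}]$. The map $(\sigma,\det)$ identifies
$\Gamma/\Gamma_1[\sqrt{-3}]$ with $\Sf\times\mu_6$, and the image of
$\Gs$ is $\{1\}\times\mu_3$. By a character of $\Gamma$ we mean one of
$\Sf\times\mu_6$. We put $\epsilon={\rm sgn}\circ\sigma$ and
$$
\MM=\bigoplus_{j,k,\chi}M_{j,k}(\Gamma,\chi).
$$
This is the ring of all modular forms on $\Gamma_1\cap\ker\epsilon$, the
group on which the Teichm\"uller forms of \cite[\S8]{CG} live.

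We need the following classical facts on scalar-valued forms
\cite{Feustel,Holzapfel}. They are collected in \cite[\S7]{CG13}, up to
a constant factor in $\zeta$.

\begin{theorem}[Feustel, Holzapfel]\label{thm:FH}
There are $x_1,\dots,x_4\in M_3(\Gs)$ and $\zeta\in M_6(\Gs,\det)$ with
$\sum x_i=0$ and $\zeta^3=\prod_{r<s}(x_r-x_s)$ such that:
\begin{enumerate}
\item The ring $\CC[x]$ generated by the $x_i$ is a polynomial ring in
three variables, and $\bigoplus_kM_k(\Gs,{\det}^l)=\zeta^l\,\CC[x]$ for
$l=0,1,2$.
\item The group $\Gamma_1/\Gamma_1[\sqrt{-3}]=\Sf$ acts by
$x_i\mapsto{\rm sgn}(\sigma)x_{\sigma(i)}$ and
$\zeta\mapsto{\rm sgn}(\sigma)\zeta$.
\item The $x_i$ identify $\Gs\backslash\BB$ with the plane
$\PP^2=\{\sum x_i=0\}\subset\PP^3$ minus the four points where three
coordinates are equal.
\end{enumerate}
\end{theorem}

We introduce the characters
$$
\theta=\epsilon\,{\det}^3,\qquad \kappa=\epsilon\,{\det}^4 .
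$$
The form $\zeta$ has character $\kappa$ on $\Gamma$, and for
$g\in\Gamma$ the pullback $g^*$ permutes the $x_i$ and multiplies them
by $\theta(g)j_1^3$. Indeed, this holds on $\Gamma_1$, on $\Gs$ and for
$-1_3$, and these generate $\Gamma$. We have
$\Gamma=\ker\theta\times\{\pm1_3\}$, and $\ker\theta/\Gs\cong\Sf$
permutes the $x_i$ without signs.

Let $T_1\subset\BB$ be the zero set of $\zeta$. We call a point of $T_1$
\emph{general} if just one of the six differences $x_r-x_s$ vanishes
there. The fibres of $\BB\to\PP^2$ are discrete, so the other points of
$T_1$ form a discrete set. By Hartogs' theorem they can be ignored in
questions of holomorphicity.

\section{Two logarithmic differentials}
We write $P(t)=\prod_i(t-x_i)=t^4+G_2t^2+G_3t+G_4$ and put
$$
\omega_m=\sum_{i=1}^4\frac{x_i^m\,dx_i}{P'(x_i)}\quad(m=0,1),\qquad
\lambda_i=\omega_1-x_i\,\omega_0\quad(i=1,\dots,4).
$$
These differentials are holomorphic outside $T_1$. We shall use the
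identities
\begin{equation}\label{eq:lagrange}
\sum_i\frac{x_i^m}{P'(x_i)}=0\qquad(m=0,1,2),
\end{equation}
which say that the residues of $t^m\,dt/P(t)$ add up to zero.

\begin{lemma}\label{lem:weights}
Under $\Gamma$ the form $\omega_0$ has weight $(1,-5)$ and trivial
character, and $\omega_1$ has weight $(1,-2)$ and character $\theta$.
\end{lemma}
\begin{proof}
With $\phi=\theta(g)j_1^3$ we find by \eqref{eq:lagrange}
\[
g^*\omega_m=\phi^{m-3}\sum_i\frac{x_i^m(\phi\,dx_i+x_i\,d\phi)}{P'(x_i)}
=\phi^{m-2}\omega_m . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:frame}
We have $\zeta\,\omega_0\wedge\omega_1=c\,du\wedge dv$ with a constant
$c\neq0$. Near a general point of $T_1$ with $x_r=x_s$ the forms
$\zeta\omega_0$ and $\lambda_r$ are a holomorphic frame of the cotangent
bundle, and $\zeta$ vanishes to first order.
\end{lemma}
\begin{proof}
Take a general point with, say, $x_1=x_2$, and put
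$q(t)=(t-x_3)(t-x_4)$. Only the first two terms of $\omega_0$ can have a
pole there, and their sum is
$$
\frac{1}{q(x_1)}\,\frac{d(x_1-x_2)}{x_1-x_2}
+\frac{q(x_1)^{-1}-q(x_2)^{-1}}{x_1-x_2}\,dx_2 .
$$
The second summand is holomorphic, and $x_1-x_2$ is $\zeta^3$ times a
unit. Hence
\begin{equation}\label{eq:local}
\zeta\omega_0=\frac{3}{q(x_1)}\,d\zeta+\zeta\cdot(\text{holomorphic}).
\end{equation}
Also $\lambda_1=\sum_{i\ne1}(x_i-x_1)\,dx_i/P'(x_i)$ is holomorphic at
our point. So $\zeta\omega_0\wedge\omega_1=\zeta\omega_0\wedge\lambda_1$
is holomorphic at general points of $T_1$, and therefore on $\BB$. By
Lemma~\ref{lem:weights} and \eqref{eq:vol} its coefficient $c$ lies in
$M_0(\Gs)=\CC$.

At a point outside $T_1$ the matrix $(x_i^m/P'(x_i))$, with $m=0,1$ and
$i=1,\dots,4$, has rank $2$. By \eqref{eq:lagrange} its kernel is
spanned by $(1,1,1,1)$ and $(x_1,\dots,x_4)$. As $\sum dx_i=0$, a
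tangent vector killed by $\omega_0$ and $\omega_1$ is sent by
$(dx_1,\dots,dx_4)$ to a multiple of $(x_1,\dots,x_4)$, so it is killed
by the differential of $\BB\to\PP^2$. That differential is generically
injective, whence $c\neq0$. It follows that $\zeta\omega_0,\lambda_1$ is
a frame at our general point, and then \eqref{eq:local} shows that
$d\zeta\neq0$ there.
\end{proof}

Replacing $x_i$ by $cx_i$ and $\zeta$ by $c^2\zeta$ preserves
Theorem~\ref{thm:FH} and gives the normalization
\begin{equation}\label{eq:det}
\zeta\omega_0\wedge\omega_1=du\wedge dv ,
\end{equation}
which we adopt from now on. We define
\begin{equation}\label{eq:basic}
\chi_{1,1}=\zeta\,\omega_0,\qquad
\chi_{4,-2}=\zeta\,\lambda_1\lambda_2\lambda_3\lambda_4 .
\end{equation}
By Lemma~\ref{lem:weights} these are meromorphic modular forms on
$\Gamma$ of weights $(1,1)$ and $(4,-2)$, both with character $\kappa$.

\section{From modular forms to polynomials}
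The ring $\CC[x][t]$ is the polynomial ring in the four variables
$y_i=t-x_i$. Permuting the $x_i$ while fixing $t$ amounts to permuting
the $y_i$. If $p=\sum_mp_m(x)t^m$ is homogeneous of degree $d$ with
$\deg_tp\le j$, we put
$$
[p]_j=\omega_0^j\;p(x,\omega_1/\omega_0)
=\sum_mp_m(x)\,\omega_0^{j-m}\omega_1^m .
$$
This is a meromorphic form of weight $(j,3d-5j)$ on $\Gs$, and it
determines $p$. If $p$ is symmetric, then $[p]_j$ is a form on $\Gamma$
with character $\theta^d$.

For $r\neq s$ write $p$ as a polynomial in $y_r$, $y_r-y_s$ and the two
remaining $y_i$. Give these four variables the weights $1,3,0,0$, and
let $w_{rs}(p)$ be the least weight of a monomial occurring in $p$, with
$w_{rs}(0)=\infty$. This function is additive on products. The condition
$w_{rs}(p)\ge n$ says that $p$ lies in the ideal generated by the
$y_r^\alpha(y_r-y_s)^\beta$ with $\alpha+3\beta\ge n$. So any two linear
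forms that complete $y_r,\,y_r-y_s$ to a basis can serve as the
variables of weight $0$.

\begin{lemma}\label{lem:order}
The order of $\zeta^n[p]_j$ along a component of $T_1$ on which
$x_r=x_s$ equals $n-j+w_{rs}(p)$.
\end{lemma}
\begin{proof}
Write $p=\sum_{m\le j}q_m(x)\,y_r^m$. Then
$$
\zeta^n[p]_j=\sum_m\zeta^{\,n-j+m}\,q_m(x)\;(\zeta\omega_0)^{j-m}\lambda_r^m
$$
is the expansion in the frame of Lemma~\ref{lem:frame}. The form
$x_r-x_s$ has order $3$ along the component. A homogeneous polynomial in
$x$ that is prime to $x_r-x_s$ has order $0$, since it has finitely many
zeros on the line $x_r=x_s$ in $\PP^2$. Thus, if $\beta_m$ is the
multiplicity of $x_r-x_s$ in $q_m$, the order we want is
$n-j+\min_m(m+3\beta_m)$.
\end{proof}

\begin{proposition}\label{prop:poly}
{\rm(i)} Let $l\in\{0,1,2\}$. The space $M_{j,k}(\Gs,{\det}^l)$ consists
of the forms $\zeta^l[p]_j$ with $p$ homogeneous of degree
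$(k+5j-6l)/3$ and
$$
\deg_tp\le j,\qquad w_{rs}(p)\ge j-l\quad\text{for all } r\neq s.
$$
{\rm(ii)} Every element of $M_{j,k}(\Gamma,\chi)$ can be written as
$\zeta^n[p]_j$ with $0\le n\le5$ and $p$ symmetric.
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lem:frame} the forms $\zeta\omega_0$ and
$\zeta\omega_1=\zeta\lambda_r+x_r\zeta\omega_0$ are holomorphic. So
\eqref{eq:det} and Cramer's rule express $du$ and $dv$ in
$\omega_0,\omega_1$ with holomorphic coefficients. Hence
$F\in M_{j,k}(\Gs,{\det}^l)$ is uniquely a sum
$\sum_mH_m\,\omega_0^{j-m}\omega_1^m$ with holomorphic $H_m$. By
uniqueness $H_m\in M_{k+5j-3m}(\Gs,{\det}^l)$, so that
$H_m=\zeta^lp_m(x)$ by Theorem~\ref{thm:FH}. Now apply
Lemma~\ref{lem:order}.

(ii) The restriction of $\chi$ to $\Gs$ is some ${\det}^l$, so our form
is $\zeta^l[p]_j$. Under $\ker\theta$ the forms $\omega_0,\omega_1$ have
trivial character, while $[p]_j$ transforms by a character of
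$\ker\theta/\Gs\cong\Sf$. Therefore $p$ is symmetric or alternating. In
the second case it is the product of a symmetric polynomial and
$\prod_{r<s}(x_r-x_s)=\zeta^3$.
\end{proof}

\begin{corollary}\label{cor:basic}
The form $\chi_{1,1}$ is holomorphic and spans $M_{1,1}(\Gs,\det)$. The
form $\chi_{4,-2}$ has a simple pole along $T_1$, and
$\zeta\chi_{4,-2}$ spans $M_{4,4}(\Gs,{\det}^2)$.
\end{corollary}
\begin{proof}
We have $\chi_{1,1}=\zeta[1]_1$ and $\chi_{4,-2}=\zeta[y_1y_2y_3y_4]_4$,
so the orders are $0$ and $-1$ by Lemma~\ref{lem:order}. In
Proposition~\ref{prop:poly} the first space corresponds to the
polynomials of degree $0$.

The second space corresponds to the quartics $p$ whose restriction to
$y_s=y_r$ is divisible by $y_r^2$ for all $r\ne s$. Such a $p$ vanishes
for $y_r=y_s=0$, so each of its monomials involves at least three of the
$y_i$. For $i\ne r$ let $c_{ir}$ be the coefficient of
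$y_1y_2y_3y_4\cdot y_i/y_r$. If $\{i,i',r,s\}=\{1,2,3,4\}$, the
coefficient of $y_i^2y_{i'}y_r$ in the restriction is $c_{ir}+c_{is}$.
For fixed $i$ the three numbers $c_{ir}$ thus have pairwise sums zero,
and so they vanish. Hence $p$ is a multiple of $y_1y_2y_3y_4$.
\end{proof}

In particular, up to non-zero constants, $\chi_{1,1}$ is the Eisenstein
series $E_{1,1}\in M_{1,1}(\Gs,\det)$ of \cite{CG13}, and
$\zeta\chi_{4,-2}$ is the form called $\chi_{4,4}$ in \cite{CG}.

\section{From polynomials to covariants}
This section is pure algebra. The following estimate takes the place of
an analysis at the cusps.

\begin{lemma}\label{lem:degree}
If $p\neq0$ is symmetric and homogeneous of degree $d$, then its degree
in each of the variables $y_1,\dots,y_4$ is at most $d-w_{12}(p)$.
\end{lemma}
\begin{proof}
Let $q(y_1,y_2,y_3)$ be the coefficient of the highest power of $y_4$ in
$p$. Then $\deg q=d-\deg_{y_4}p$ and $w_{12}(p)\le w_{12}(q)$, so it
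suffices to show that $w_{12}(q)\le\deg q$. Since $q$ is symmetric, we
can write $q=\delta^mq_0$ with $\delta=(y_1-y_2)(y_1-y_3)(y_2-y_3)$ and
$q_0$ prime to $y_1-y_2$. We have $w_{12}(\delta)=3=\deg\delta$. As a
polynomial in $y_1,\,y_1-y_2,\,y_3$, the factor $q_0$ contains a
monomial in $y_1$ and $y_3$ alone, so $w_{12}(q_0)\le\deg q_0$.
\end{proof}

Consider a pair of binary forms
$$
f=\sum_{i=0}^4a_iX_1^{4-i}X_2^i,\qquad h=b_0X_1+b_1X_2 .
$$
A \emph{covariant} is a polynomial $J(f,h)$ in the $a_i$, $b_i$ and
$X_i$ such that $J(Sf,Sh)=S\,J(f,h)$ for every linear substitution $S$
of $X_1,X_2$ of determinant $1$. The covariants form a ring
$\mathcal C$, graded by the multi-degree $(a,b,c)$ in the three sets of
variables. Looking at scalar substitutions, one sees that for $J$ of
multi-degree $(a,b,c)$ and any invertible $S$
\begin{equation}\label{eq:cov}
J(Sf,Sh)=\det(S)^N\,S\,J(f,h),\qquad 2N=4a+b-c .
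\end{equation}

\begin{lemma}\label{lem:cov}
Let $p\ne0$ be symmetric and homogeneous of degree $d$, with
$\deg_tp\le j$ and of degree at most $a$ in each $y_i$. Then there is a
covariant $J$ of multi-degree $(a,\,4a-2d+j,\,j)$ such that
$$
J(f,h)=\gamma^a\,h^j\,p(z,\xi/h)
$$
whenever $\gamma,z_1,\dots,z_4\in\CC$ and a linear form $\xi$ satisfy
\begin{equation}\label{eq:shape}
f=\gamma\prod_i(\xi-z_ih),\qquad h\wedge\xi=X_1\wedge X_2,\qquad
\sum_iz_i=0 .
\end{equation}
Here $p(z,\xi/h)$ is the value of $p$ at $x=z$, $t=\xi/h$.
\end{lemma}
\begin{proof}
The derivation $D=b_0\,\partial/\partial X_2-b_1\,\partial/\partial X_1$
is the Jacobian with $h$, so it preserves $\mathcal C$. For $0\le m\le4$
the polar $C_m=D^{4-m}f/(4-m)!$ is a covariant of multi-degree
$(1,4-m,m)$. In the situation \eqref{eq:shape} we have $Dh=0$ and
$D\xi=1$. By the Leibniz rule
$$
C_m(f,h)=\gamma\,e_m(\xi-z_1h,\dots,\xi-z_4h),
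$$
with $e_m$ the $m$th elementary symmetric function and $e_0=1$.

A symmetric polynomial of degree at most $a$ in each variable has total
degree at most $a$ in $e_1,\dots,e_4$. So $p$ is a linear combination of
products $e_{m_1}(y)\cdots e_{m_a}(y)$ with $m_1+\dots+m_a=d$. Replacing
each $e_m(y)$ by $C_m$ gives a covariant $K\ne0$ of multi-degree
$(a,4a-d,d)$, and under \eqref{eq:shape}
$$
K(f,h)=\gamma^a\,h^d\,p(z,\xi/h).
$$
We put $J=h^{j-d}K$. It remains to see that $J$ is a polynomial when
$d>j$.

Every pair with $C_0(f,h)\neq0$ has the shape \eqref{eq:shape}. Indeed,
choose $\xi$ with $h\wedge\xi=X_1\wedge X_2$ and write $f$ in $\xi$ and
$h$. The coefficient of $\xi^4$ is $C_0(f,h)$, and adding a multiple of
$h$ to $\xi$ removes the term $\xi^3h$. For all such pairs $h^{d-j}$
divides $K(f,h)$, because $\deg_tp\le j$. Now $h$ is irreducible in
$\CC[a_i,b_i,X_i]$; write $K=h^mK'$ in this ring with $h\nmid K'$. If
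$m<d-j$, then $C_0K'$ vanishes on the hypersurface $h=0$. This is
impossible, as $h$ divides neither factor.
\end{proof}

\section{From covariants to modular forms}
We identify $X_1,X_2$ with $du,dv$ and define for $J\in\mathcal C$
$$
\nu(J)=J(\chi_{4,-2},\chi_{1,1}).
$$
Thus $\nu$ substitutes the coordinates of $\chi_{4,-2}$ for the $a_i$
and those of $\chi_{1,1}$ for the $b_i$. We can now prove the theorem of
Cl\'ery and van der Geer.

\begin{theorem}\label{thm:main}
The substitution $\nu$ is a ring homomorphism
$\mathcal C\to\MM[1/\zeta]$ with the following properties.
\begin{enumerate}
\item If $J$ has multi-degree $(a,b,c)$, then $\nu(J)$ has weight
$(c,(3b-c)/2)$ and character ${\det}^{2(a+b+c)}$ on $\Gs$. Under
$\Gamma_1/\Gamma_1[\sqrt{-3}]=\Sf$ it transforms by ${\rm sgn}^{a+b}$.
\item The image of $\nu$ contains $\MM$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is the direct check suggested in \cite[Remark 10.6]{CG}. For
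$g\in\Gamma$ apply \eqref{eq:cov} to the values of the two forms at
$g\cdot(u,v)$ and to the substitution $du\mapsto g^*du$,
$dv\mapsto g^*dv$. By \eqref{eq:vol} this gives
$$
J(g^*\chi_{4,-2},\,g^*\chi_{1,1})=\det(g)^Nj_1^{-3N}\,g^*\nu(J).
$$
The left side is $\kappa(g)^{a+b}j_1^{-6a}\nu(J)$. By \eqref{eq:mod} the
form $\nu(J)$ thus has character $\kappa^{a+b}{\det}^{-N}$ on $\Gamma$
and weight $(c,k)$ with $k=c+3N-6a=(3b-c)/2$. On $\Gamma_1$ this
character is $\epsilon^{a+b}$. On $\Gs$ it is ${\det}^{a+b-N}$, and
$a+b-N\equiv a+b+2N\equiv2(a+b+c)\bmod3$. Finally, $\zeta^a\nu(J)$ is
holomorphic by Corollary~\ref{cor:basic}, so $\nu(J)\in\MM[1/\zeta]$.

(2) Let $0\neq F\in M_{j,k}(\Gamma,\chi)$. By
Proposition~\ref{prop:poly} we have $F=\zeta^n[p]_j$ with $p$ symmetric,
say of degree $d$. Put $a=n-j+d$. Since $F$ is holomorphic,
Lemma~\ref{lem:order} gives $w_{12}(p)\ge j-n=d-a$. By
Lemma~\ref{lem:degree} the degree of $p$ in each $y_i$ is at most $a$.
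Let $J$ be the covariant of Lemma~\ref{lem:cov}. By \eqref{eq:det} and
\eqref{eq:basic}, at each point outside $T_1$ the pair
$(\chi_{4,-2},\chi_{1,1})$ has the shape \eqref{eq:shape} with
$\gamma=\zeta$, $\xi=\omega_1$ and $z_i=x_i/\zeta$. Therefore
\[
\nu(J)=\zeta^a(\zeta\omega_0)^j\,
p\Bigl(\frac{x}{\zeta},\frac{\omega_1}{\zeta\omega_0}\Bigr)
=\zeta^{\,a+j-d}\,[p]_j=F. \qedhere
\]
\end{proof}

Rescaling the two basic forms changes $\nu$ only by a non-zero constant
in each multi-degree. With Corollary~\ref{cor:basic} we obtain:

\begin{corollary}
Let $\chi_{4,4}$ be any non-zero element of $M_{4,4}(\Gs,{\det}^2)$.
Every modular form on $\Gamma$, of any weight and character, is the
value of a covariant at the pair $(\chi_{4,4}/\zeta,\,E_{1,1})$.
\end{corollary}

\begin{remark}
The proof is constructive. For $F=\zeta$ it returns the resultant $C_0$
of $f$ and $h$. For $G_2$ and $G_3$ it returns invariants of
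multi-degrees $(2,4,0)$ and $(3,6,0)$, in agreement with
\cite[Prop.~16.1]{CG}.
\end{remark}

\section{The universal curve}
In \cite{CG} the map $\nu$ is introduced geometrically, by evaluating
covariants on the equation of the universal curve. We now check that it
agrees with ours.

By the theorem of Picard \cite{Picard}, in the form proved by Shiga
\cite{Shiga} (see also \cite{Holzapfel}), the map $\BB\to\PP^2$ inverts
the period map: the curve of genus $3$ belonging to a point
$\tau\in\BB\setminus T_1$ is
$$
C_\tau:\quad y^3=P(t)=\prod_i\bigl(t-x_i(\tau)\bigr).
$$
The Hodge bundle is the sum of a line bundle $L$, spanned by
$\eta=dt/y$, and a bundle $U$ of rank $2$, spanned by
$\eta_m=t^m\,dt/y^2$ for $m=0,1$. These are the bundles with factors of
automorphy $j_1$ and $j_2$. The identification
$L\otimes U\cong\Omega^1_{\BB}$ used in Section~\ref{sec:pmf} is, up to
a constant, the Kodaira--Spencer isomorphism
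$\eta\otimes\eta_m\mapsto\langle\nabla\eta,\eta_m\rangle$, where
$\nabla$ is the Gauss--Manin connection and $\langle\,,\rangle$ is the
cup product; cf.\ \cite[Prop.~1.22]{dSG}. Using it and the standard
trivialization of $L$ on $\BB$, we view the value at $\tau$ of a form of
weight $(j,k)$ as an element of ${\rm Sym}^j(U_\tau)$.

\begin{proposition}\label{prop:curve}
For each $\tau\notin T_1$ the canonical image of $C_\tau$ has the
equation
$$
Y^3\,\chi_{1,1}(\tau)=\chi_{4,-2}(\tau)
$$
for a suitable generator $Y$ of $L_\tau$. Up to constant factors,
$\chi_{4,-2}$ and $\chi_{1,1}$ are the only meromorphic modular forms on
$\Gamma$ with character, of weights $(4,-2)$ and $(1,1)$ and holomorphic
outside $T_1$, that have this property.
\end{proposition}
\begin{proof}
The class $\nabla\eta$ is represented by
$\sum_i(\partial\eta/\partial x_i)\,dx_i$. The differential
$\partial\eta/\partial x_i=dt/(3(t-x_i)y)$ has its only pole at
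$(x_i,0)$. There $y$ is a local parameter and
$t-x_i=y^3/P'(x_i)+O(y^6)$, so that
$$
\frac{\partial\eta}{\partial x_i}=\bigl(y^{-2}+O(y)\bigr)\,dy,\qquad
\eta_m=\Bigl(\frac{3\,x_i^m}{P'(x_i)}+O(y^3)\Bigr)\,dy .
$$
Up to a universal constant, their cup product is the residue of $\eta_m$
times a primitive of $\partial\eta/\partial x_i$, which is
$-3x_i^m/P'(x_i)$. Hence $\langle\nabla\eta,\eta_m\rangle$ is a fixed
non-zero multiple of $\omega_m$. So in $U_\tau$ we have
$\omega_m(\tau)=\phi\,\eta_m$ for $m=0,1$ with one scalar $\phi\neq0$.
The canonical image of $C_\tau$ is the quartic
$\eta^3\eta_0=\prod_i(\eta_1-x_i\eta_0)$. Multiplying this equation by
$\zeta\phi^4$ gives the first statement, with $Y=\phi\eta$.

The equation of a plane quartic is unique up to a scalar. So the members
of a second pair differ from $\chi_{4,-2}$ and $\chi_{1,1}$ by
meromorphic functions of weight $0$ without zeros or poles outside
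$T_1$. The sixth power of such a function is $\Gamma$-invariant. It
descends to $\PP^2$ minus four points and extends to a rational function
on $\PP^2$. Its divisor has degree $0$, is $\Sf$-invariant and is
supported on the six lines $x_r=x_s$, so it is zero. The function is
therefore constant.
\end{proof}

The universal pair $(f_4,f_1)$ of \cite{CG} is by definition an
algebraic pair of these weights that gives the equation of $C_\tau$. So
up to the normalization of $f_4$ and $f_1$ it is the pair
\eqref{eq:basic}, and Corollary~\ref{cor:basic} and
Theorem~\ref{thm:main} apply to the forms and the map $\nu$ of
\cite{CG}.

\section{A module of forms of weight $(4,k)$}
Let $A=\CC[G_2,G_3,G_4]$ be the ring of symmetric polynomials in the
$x_i$. By Theorem~\ref{thm:FH} the ring $M(\Gamma)=\bigoplus_kM_k(\Gamma)$
is its part of even degree, so
$$
M(\Gamma)=\CC[G_2,G_4,G_3^2],\qquad A=M(\Gamma)\oplus G_3\,M(\Gamma).
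$$
For $0\le m\le3$ let $R_m\in A[t]$ be the remainder of $t^mP'(t)^2$ on
division by $P(t)$. It is homogeneous of degree $6+m$. The following is
\cite[Thm.~17.1]{CG}, with closed formulas for a basis.

\begin{theorem}
The $M(\Gamma)$-module $\bigoplus_kM_{4,k}(\Gamma,{\det}^2)$ consists of
cusp forms and is free on generators of weights $(4,4)$, $(4,10)$,
$(4,16)$, $(4,22)$ and $(4,28)$. One can take the forms $\zeta^2[p]_4$
with
$$
p=P,\quad R_0,\quad R_2,\quad G_3R_1,\quad G_3R_3 .
$$
\end{theorem}
\begin{proof}
A form in $M_{j,k}(\Gs,{\det}^l)$ with $l\not\equiv j\bmod3$ is a cusp
form by \cite[Prop.~5.1]{CG13}. We have $\kappa^2={\det}^2$. So by
Proposition~\ref{prop:poly} the homogeneous elements of our module are
the $\zeta^2[p]_4$ with $p$ symmetric of even degree $d$, $\deg_tp\le4$
and $w_{12}(p)\ge2$. The weight is $(4,3d-8)$.

The ring of symmetric polynomials in the $y_i$ is
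$A[t]=\CC[e_1,e_2,e_3,e_4]$, where $e_4=P(t)$ and $e_3=P'(t)$. Let $I$
be its ideal defined by $w_{12}\ge2$, that is, the kernel of reduction
modulo $(y_1-y_2,\,y_1^2)$. This reduction sends $e_1,e_2,e_3,e_4$ to
$$
y_3+y_4+2y_1,\qquad y_3y_4+2y_1(y_3+y_4),\qquad 2y_1y_3y_4,\qquad 0 .
$$
So $I$ contains $e_4$ and $e_3^2$. Suppose that it contains
$q_0(e_1,e_2)+q_1(e_1,e_2)\,e_3$. Since $y_3+y_4$ and $y_3y_4$ are
algebraically independent, the constant term in $y_1$ gives $q_0=0$, and
then the linear term gives $q_1=0$. Thus $I=(P,P'^2)$.

The ring $A[t]/(P)=\CC[e_1,e_2,e_3]$ is a domain in which $P'\ne0$, and
it has the $A$-basis $1,t,t^2,t^3$. Hence $I/(P)$ has the $A$-basis
$R_0,\dots,R_3$. As $P$ is monic of degree $4$, the elements of $I$ with
$\deg_t\le4$ form a free $A$-module with basis $P,R_0,R_1,R_2,R_3$, of
degrees $4,6,7,8,9$. Its part of even degree is then free over
$M(\Gamma)$ on the five listed polynomials. Their degrees $4,6,8,10,12$
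give the stated weights.
\end{proof}

\end{document}
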